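\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\intr}{\operatorname{int}}

\begin{document}

\title{A Skorokhod condition for backward SDEs\\ with a convex constraint on the gains process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the backward stochastic differential equation
$$
Y_t=g(X)+\int_t^Tf(s,X,Y_s,Z_s)\,ds-\int_t^TZ_s\cdot dW_s+K_T-K_t,
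$$
in which $K$ is nondecreasing and $Z$ is subject to a convex constraint. The data may depend on the path of a nondegenerate It\^o process $X$, and are Lipschitz in its current value and in its past measured in $L^p$, $p<2$. We prove that the minimal solution has a continuous gains process $Z$, and that the conditional increments of $K$ over a time $h$ are $o(\sqrt h)$. Among solutions with this regularity, it is the only one that attains the face-lifted terminal value and in which $K$ increases only when the constraint binds. The characterization fails if $o(\sqrt h)$ is replaced by $O(\sqrt h)$, and it fails for every $p\ge2$.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns backward stochastic differential equations (BSDEs) whose gains process must stay in a convex set. Such equations describe superhedging under portfolio constraints, as well as singular control problems with memory. The constraint is enforced by a nondecreasing process $K$. There are many solutions, and one selects the smallest. When the constraint is placed on $Y$ instead, the smallest solution is recognized by the Skorokhod condition: $K$ acts only when the constraint binds \cite{EKPPQ}. The corresponding description for constraints on the gains process has been missing since these equations were introduced by Cvitani\'c, Karatzas and Soner \cite{CKS} and Peng \cite{P}. We provide it here, together with the regularity theory that is needed to state it.

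Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\F_t)$, and let
\begin{equation}\label{SDE}
dX_t=b(t,X)\,dt+\sigma(t,X)\,dW_t,\qquad X_0=x_0\in\R^d.
\end{equation}
Our equation is
\begin{equation}\label{BSDE}
\begin{cases}
\displaystyle Y_t=g(X)+\int_t^Tf(s,X,Y_s,Z_s)\,ds-\int_t^TZ_s\cdot dW_s+K_T-K_t, & 0\le t\le T,\\[2mm]
P_t:=(\sigma(t,X)^\top)^{-1}Z_t\in\Gamma, & dt\otimes d\PP\text{-a.e.}
\end{cases}
\end{equation}
A {\it solution} consists of c\`adl\`ag adapted processes $Y,K$ and a predictable process $Z$, where $K$ is nondecreasing, $K_0=0$ and $\E[\sup_t|Y_t|^2+\int_0^T|Z_t|^2dt+K_T^2]<\infty$. We suppose that
\begin{equation}\label{Gamma}
\Gamma\subset\R^d\ \text{is closed and convex, and contains the ball }\{|q|\le\rho\}
\end{equation}
for some $\rho>0$. Its support function $\delta(v):=\sup_{q\in\Gamma}q\cdot v$ then satisfies $\rho|v|\le\delta(v)\le\infty$.

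Fix $p\in[1,\infty)$. For a c\`adl\`ag path $x:[0,T]\to\R^d$ and $y\in\R^d$, put
$$
\|x\|_t:=|x(t)|+\Big(\int_0^t|x(s)|^pds\Big)^{1/p},\qquad x^t:=x(\cdot\wedge t),\qquad x\oplus_ty:=x^t+y\one_{[t,T]}.
$$
The data are measurable, are defined on c\`adl\`ag paths, and satisfy
\begin{equation}\label{data}
\begin{cases}
|b|+|\sigma|+|\sigma^{-1}|+|f(\cdot,\cdot,0,0)|+|g|\le L,\\
|b(t,x)-b(t,x')|+|\sigma(t,x)-\sigma(t,x')|\le L\|x-x'\|_t,\\
|f(t,x,y,z)-f(t,x',y',z')|\le L(\|x-x'\|_t+|y-y'|+|z-z'|),\\
|g(x)-g(x')|\le L\|x-x'\|_T.
\end{cases}
\end{equation}
Matrices carry the operator norm. The case $p=1$ already contains bounded Lipschitz Markovian data, as well as data that depend on running averages.

A solution with $Z=0$ is given by $Y_t=(L+1)e^{L(T-t)}-1$ for $t<T$. Peng's theorem (Theorem 4.2 in \cite{P}) therefore yields a {\it minimal} solution, whose first component lies below that of every other solution. It also says that this component is the increasing limit of the solutions of the penalized equations
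\begin{equation}\label{pen}
Y^n_t=g(X)+\int_t^T\big[f(s,X,Y^n_s,Z^n_s)+nH(P^n_s)\big]ds-\int_t^TZ^n_s\cdot dW_s.
\end{equation}
Here $H:=\operatorname{dist}(\cdot,\Gamma)$ and $Z^n=\sigma^\top P^n$. The value of the minimal solution just before $T$ involves the {\it face-lift} \cite{BCS}
$$
\hat g(x):=\sup_{y\in\R^d}\{g(x\oplus_Ty)-\delta(y)\}.
$$

The natural Skorokhod condition for \eqref{BSDE} is
\begin{equation}\label{Sko}
\int_{[0,T)}\one_{\{P_t\in\intr\Gamma\}}\,dK_t=0\quad\text{a.s.}
\end{equation}
It has no meaning for a general solution, because $P$ is defined only for almost every time while $dK$ may be singular. We call a solution {\it regular} if $Y$ and $Z$ are bounded, $K$ and (a version of) $P$ are continuous on $[0,T)$, and
\begin{equation}\label{reg}
\E\Big[\,|P_{t+h}-P_t|+\frac{K_{t+h}-K_t}{\sqrt h}\,\Big|\,\F_t\Big]\le\omega\Big(\frac h{T-t}\Big),\qquad 0\le t<t+h<T,
\end{equation}
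for some bounded, nondecreasing, deterministic function $\omega$ with $\omega(0+)=0$. We prove the following.

\begin{thm}\label{main}
Assume \eqref{Gamma} and \eqref{data}, with $1\le p<2$.\\
$(i)$ The minimal solution of \eqref{BSDE} is regular. One can take $\omega(r)=Cr^{\alpha/2}$, where $\alpha\in(0,1)$ depends only on $L$ and $p$.\\
$(ii)$ A solution of \eqref{BSDE} is minimal if and only if it is regular, $Y_{T-}=\hat g(X)$, and the Skorokhod condition \eqref{Sko} holds.\\
$(iii)$ If $\sigma$ depends only on time, then the minimal solution satisfies
$$\E[K_{t+h}-K_t|\F_t]\le Ch^{1/p},\qquad 0\le t<t+h<T.$$
If moreover $p=1$, then $K$ has a bounded density on $[0,T)$, and if also $g=\hat g$, then $0\le Y-Y^n\le C/n$.
\end{thm}

Both thresholds in the theorem are exact. Example \ref{ex1} is a solution with $f=g=0$ that is not minimal. It meets every requirement in $(ii)$, except that the conditional increments of $K$ are only $O(\sqrt h)$. Thus \eqref{Sko} alone does not select the minimal solution, in contrast with reflected BSDEs. Example \ref{ex2} shows that for each $p\ge2$ the minimal solution may fail to be regular.

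The closest earlier work is that of Bouchard, Elie and Moreau \cite{BEM}. For Markovian data they proved that the value function is Lipschitz in space and $\frac12$-H\"older in time, that $K$ is continuous on $[0,T)$, and that $Y_{T-}=\hat g(X)$. Elie, Moreau and Possama\"i \cite{EMP} obtained Lipschitz and $\frac12$-H\"older estimates for path-dependent problems. These estimates give no continuity of $Z$, and they are of the order $\sqrt h$ at which uniqueness fails. Kharroubi, Lim and Warin \cite{KLW} point out that no simple description is available of how the constraint acts on $Y$, and that this is an obstacle to numerical approximation. Theorem \ref{main} gives such a description. It requires no smoothness or strict convexity of $\Gamma$, no convexity of $f$, and no continuity of the data in time. Unlike \cite{BEM}, we do need $\Gamma$ to be fixed and to contain the origin in its interior.

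For elliptic equations with gradient constraints in finite dimensions, continuity of the gradient has a long history; see \cite{E,H,HM}. On path space, Bouchard, Loeper and Tan \cite{BLT} showed that solutions of certain unconstrained equations inherit $C^{1+\alpha}$ regularity from their data. Our data are only Lipschitz, so differentiability has to come from the noise. We first show that the penalized value functionals are almost convex on small scales, uniformly in $n$. Gaussian convolution preserves the constraint, and this lets us trap the value at time $t$ between two Gaussian averages of the value at time $t+h$. An elementary inequality for these averages then gives the $C^{1,\alpha}$ estimate.

Several ingredients come from elsewhere. Multiplying one of two solutions by a constant close to $1$ is the device in Hynd's comparison principle \cite{H}. Running one control from two initial states is the method of \cite{BEM}, and Lemma \ref{convex} combines it with coupling by change of measure \cite{ATW}. The use of a smoothing operator that preserves the constraint goes back to Brezis and Stampacchia \cite{BS}. The comparison of volatilities through convexity appears in \cite{EJS}, and $L^p$ norms on paths were used in \cite{RTZ}.

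Section \ref{sec:comp} contains the comparison principle behind the sufficiency of \eqref{Sko}. Section \ref{sec:pen} derives the estimates from the penalized equations. Section \ref{sec:conv} shows that $Z^n$ converges locally uniformly in time, completes the proof of Theorem \ref{main}, and gives the two examples. We first record a consequence for control theory.

\medskip
{\bf Singular control with memory.} A {\it controlled process started at} $(t,x)$ consists of a filtered probability space with a Brownian motion $B$, a bounded progressive process $\nu$, and the solution of
\begin{equation}\label{ctrl}
dX_s=(b(s,X)+\nu_s)\,ds+\sigma(s,X)\,dB_s\quad(s\ge t),\qquad X=x\ \text{on }[0,t].
\end{equation}
When $f=f(s,x)$, let
$$
w(t,x):=\sup\,\E\Big[g(X)+\int_t^T\big(f(s,X)-\delta(\nu_s)\big)ds\Big],
$$
where the supremum runs over all such processes. There is no common bound on $\nu$ and the cost is $1$-homogeneous, so this is a singular control problem; compare \cite{BCH,EMP}. Recall that Dupire's vertical derivative $\nabla w(t,x)$ is the gradient of $y\mapsto w(t,x\oplus_ty)$ at $y=0$ \cite{D}.

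\begin{cor}
Under the hypotheses of Theorem \ref{main}, $\nabla w(t,x)$ exists for all $t<T$ and all $x$. For $0\le h<T-t$,
$$
|\nabla w(t+h,x')-\nabla w(t,x)|\le C\bigg(\frac{\sqrt h+\|x'-x^t\|_{t+h}}{\sqrt{T-t}}\bigg)^{\alpha}.
$$
\end{cor}

\begin{proof}
By Lemma \ref{rep}, the supremum over $|\nu|\le n$ is the functional $u^n$ of Section \ref{sec:pen}. Hence $w=\lim u^n$, and Proposition \ref{est} applies.
\end{proof}

\section{Comparison principle}\label{sec:comp}
Here we show that a regular solution satisfying \eqref{Sko} cannot be lowered. Constants in this section may depend on the bounds of the two solutions.

\begin{prop}\label{comp}
Let $(Y,Z,K)$ be a regular solution of \eqref{BSDE} that satisfies \eqref{Sko}. Let $(Y',Z',K')$ be a solution with $Y',Z'$ bounded and $Y'\le Y$. If $\|Y_t-Y'_t\|_{L^\infty}\to0$ as $t\uparrow T$, then $Y=Y'$.
\end{prop}

\noindent{\it Motivation.} Suppose that $f=0$ and $dK=k\,dt$ with $k$ bounded. For $\eta\in(0,1)$, convexity and \eqref{Gamma} show that the ball of radius $\eta\rho$ about $(1-\eta)P'_s$ lies in $\Gamma$. So
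\begin{equation}\label{gap}
|q-(1-\eta)P'_s|\ge\eta\rho\quad\text{for all }q\in\partial\Gamma.
\end{equation}
Thus $Y-(1-\eta)Y'$ has nondegenerate volatility whenever $k>0$. A Girsanov transformation removes the drift $k$ and leaves a submartingale. If $K$ is singular, this transformation is unavailable. We use instead that the noise, of size $\sqrt h$, dominates the increments of $K$.

\begin{proof}
1. Set $m(t):=\sup_{t\le s<T}\|Y_s-Y'_s\|_{L^\infty}$. It is enough to prove
\begin{equation}\label{claim}
Y_{t_0}-Y'_{t_0}\le m(t_1)+L(t_1-t_0)m(t_0),\qquad 0\le t_0<t_1<T.
\end{equation}
Indeed, \eqref{claim} gives $m(t_0)\le2m(t_1)$ whenever $t_1-t_0\le1/(2L)$. Hence $m(0)\le2^{2LT+1}m(t_1)$ for all $t_1<T$, and the right side tends to $0$ as $t_1\uparrow T$.

Fix $\eta\in(0,1)$, and let $\Delta:=Y-(1-\eta)Y'$ and $\zeta:=Z-(1-\eta)Z'$. With $c:=Lm(t_0)+C\eta$, the two equations give
\begin{equation}\label{incr}
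\Delta_s-\Delta_r\ge\int_r^s\zeta\cdot dW-\int_r^s(L|\zeta|+c)\,dt-(K_s-K_r),\qquad t_0\le r\le s<T.
\end{equation}
For $0<h<T-t_1$, define the bounded process
$$
\Phi_s:=\exp\Big(\frac{\Delta_s+c(s-t_0)}{\sqrt h}+\frac{L^2}2(s-t_0)\Big).
$$
Let $t_0\le\tau\le\tau'\le t_1+h$ be stopping times with $K_\tau=K_{\tau'}$. Since $L|\zeta|/\sqrt h\le|\zeta|^2/(2h)+L^2/2$, the ratio $\Phi_{\tau'}/\Phi_\tau$ is at least the stochastic exponential of $h^{-1/2}\int_\tau^{\tau'}\zeta\cdot dW$. Consequently
\begin{equation}\label{flatstep}
\E[\Phi_{\tau'}|\F_\tau]\ge\Phi_\tau .
\end{equation}

2. We claim that if $h$ is small enough, then for every stopping time $\tau$ with values in $[t_0,t_1]$,
\begin{equation}\label{block}
\E[\Phi_{\tau+h}|\F_\tau]\ge\Phi_\tau\quad\text{on }\{P_\tau\in\partial\Gamma\}.
\end{equation}
Approximate $\tau$ from above by discrete stopping times bounded by $t_1$. Fatou's lemma shows that \eqref{reg} holds at $\tau$ for all increments up to $h$, with right side $\omega_h:=\omega(h/(T-t_1))$. Put
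$$
N:=\frac1{\sqrt h}\int_\tau^{\tau+h}\zeta\cdot dW,\qquad A:=\frac1{\sqrt h}\Big(K_{\tau+h}-K_\tau+L\int_\tau^{\tau+h}|\zeta|\,dt\Big).
$$
Then $\E[A|\F_\tau]\le\omega_h+C\sqrt h$ and $\E[N^4|\F_\tau]\le C$. On $\{P_\tau\in\partial\Gamma\}$, \eqref{gap} gives $L|\zeta_s|\ge\eta\rho-|P_s-P_\tau|$. Once $\omega_h\le\eta\rho/2$, It\^o's isometry and Jensen's inequality yield $\E[N^2|\F_\tau]\ge(\eta\rho/2L)^2$ on this event. Now $N^2\le R^2(N^2\wedge1)+N^4/R^2$ for all $R\ge1$. Taking $R$ large, we find
$$\E[N^2\wedge1|\F_\tau]\ge c_0>0\quad\text{on }\{P_\tau\in\partial\Gamma\},$$
with $c_0$ independent of $h$ and $\tau$.

The function $\chi(s):=s+\frac13(s^2\wedge1)$ is $2$-Lipschitz, and $e^s\ge1+\chi(s)$ on $\R$. By \eqref{incr},
$$
\Phi_{\tau+h}/\Phi_\tau\ge e^{N-A}\ge1+\chi(N)-2A.
$$
On $\{P_\tau\in\partial\Gamma\}$, the conditional expectation of the right side is at least $1+c_0/3-2\omega_h-C\sqrt h$. This proves \eqref{block}.

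3. Starting from $\tau_0:=t_0$, define
$$
\tau_j':=\inf\{s\ge\tau_j:\ P_s\in\partial\Gamma\ \text{or}\ s\ge t_1\},\qquad\tau_{j+1}:=\tau_j'+h\one_{\{\tau_j'<t_1\}}.
$$
By \eqref{Sko} and continuity, $K$ is constant on $[\tau_j,\tau'_j]$, and $P_{\tau'_j}\in\partial\Gamma$ when $\tau_j'<t_1$. So $(\Phi_{\tau_j})_j$ is a submartingale, by \eqref{flatstep} and \eqref{block}. For $j>1+T/h$ we have $t_1\le\tau_j\le t_1+h$, and thus $\Delta_{\tau_j}\le m(t_1)+C\eta$. Taking logarithms in $\Phi_{t_0}\le\E[\Phi_{\tau_j}|\F_{t_0}]$ gives
$$
\Delta_{t_0}\le m(t_1)+C\eta+c(t_1+h-t_0)+\tfrac12L^2T\sqrt h .
$$
Sending $h\to0$ and then $\eta\to0$, we obtain \eqref{claim}.
\end{proof}

\section{Penalization method}\label{sec:pen}
Solve \eqref{SDE} on $[t,T]$ with $X=x$ on $[0,t]$, and let $u^n(t,x)$ be the value at time $t$ of the corresponding solution of \eqref{pen}, for $n\ge0$. We use the standard facts about Lipschitz BSDEs, namely moment estimates, comparison and the flow property \cite{EPQ,Z}. The last of these says that, conditionally on $\F_s$, the solution after time $s$ is the one started at $(s,X^s)$. In particular $Y^n_s=u^n(s,X)$. As $H\ge0=H(0)$, comparison shows that $u^n$ increases with $n$ and that $|u^n|\le(L+1)e^{LT}$. Let
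$$u:=\lim_{n\to\infty}u^n .$$

From now on $\theta:=T-t$. The letter $C$ denotes constants that depend only on $d,L,T,\rho,p$, while $C_n$ may also depend on $n$. The aim of this section is the next proposition.

\begin{prop}\label{est}
Let $1\le p<2$. There is $\gamma\in(0,1/3)$, depending only on $L$ and $p$, for which the following hold whenever $t<T$.\\
$(i)$ $|Z^n|\le C$ and $|u(t,x)-\hat g(x^t)|\le C\sqrt\theta$.\\
$(ii)$ The function $U(y):=u(t,x\oplus_ty)$ is $C^1$, with $|DU|\le C$ and $[DU]_{C^\gamma(\R^d)}\le C\theta^{-\gamma/2}$.\\
$(iii)$ With $\alpha:=\gamma/(1+\gamma)$ and $0\le h<\theta$,
$$
|\nabla u(t+h,x')-\nabla u(t,x)|\le C\theta^{-\alpha/2}\big(\sqrt h+\|x'-x^t\|_{t+h}\big)^\alpha.
$$
$(iv)$ For $0<h\le\theta/2$ and $\xi^*:=\sup_{t\le s\le t+h}|x(s)-x(t)|$,
$$
\big|u(t+h,x)-u(t,x)-\nabla u(t,x)\cdot(x(t+h)-x(t))\big|\le C\theta^{-\gamma/2}\big(\sqrt h+\xi^*\big)^{1+\gamma}.
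$$
\end{prop}

We prepare the proof with six lemmas. The first three hold for every $p\in[1,\infty)$. They are path-dependent versions of facts in \cite{CKS,BEM}, in the form that we need.

\begin{lem}\label{rep}
For a controlled process started at $(t,x)$, the process $\cY_s:=u^n(s,X)$ satisfies
\begin{equation}\label{dY}
d\cY_s=-\big[f(s,X,\cY_s,\sigma^\top\cP_s)+nH(\cP_s)-\nu_s\cdot\cP_s\big]ds+\cP_s\cdot\sigma\,dB_s,
\end{equation}
where $\int_t^T|\cP_s|^2ds$ has moments of all orders. If $|\nu|\le n$, then
\begin{equation}\label{dual}
nH(\cP_s)-\nu_s\cdot\cP_s\ge-\delta(\nu_s).
\end{equation}
There is a controlled process with $|\nu|\le n$ for which equality holds. We call it optimal.
\end{lem}

\begin{proof}
By Girsanov's theorem, $W':=B+\int_t^\cdot\sigma^{-1}\nu\,ds$ is a Brownian motion under an equivalent measure. The density and its inverse have all moments. By pathwise uniqueness, $X$ is the strong solution of \eqref{SDE} driven by $W'$. Equation \eqref{dY} is \eqref{pen} for $W'$, rewritten in terms of $B$.

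Next, $H(q)=\max_{|v|\le1}\{v\cdot q-\delta(v)\}$, which gives \eqref{dual}. The maximum is attained at $v(q):=DH(q)$ if $q\notin\Gamma$, and at $v(q):=0$ otherwise. For the optimal process, start from the solution of \eqref{SDE} and \eqref{pen} issued from $(t,x)$ and put $\nu:=nv(P^n)$. Then change the measure so that $B:=W-\int_t^\cdot\sigma^{-1}\nu\,ds$ is a Brownian motion.
\end{proof}

\begin{lem}\label{lip}
We have $|u^n(t,x)-u^n(t,x')|\le C\|x-x'\|_t$, and $|\cP|\le C$ in \eqref{dY}.
\end{lem}

\begin{proof}
1. Take the optimal process for $(t,x)$. Let $X'$ solve \eqref{ctrl} with the same $B$ and $\nu$, started at $(t,x')$. The control cancels in $X-X'$, so Gronwall's lemma gives
$$\E\sup_{t\le s\le T}\|X-X'\|_s^2\le C\|x-x'\|_t^2.$$
By Lemma \ref{rep}, $\Delta:=\cY-\cY'$ satisfies $d\Delta=-\phi\,ds+\zeta\cdot dB$, with
$$\phi_s\le L(\|X-X'\|_s+|\Delta_s|+|\zeta_s|),\qquad\Delta_T\le L\|X-X'\|_T.$$
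Write $L|\Delta|+L|\zeta|$ as a linear function of $(\Delta,\zeta)$ with coefficients bounded by $L$. The formula for linear BSDEs and the Cauchy--Schwarz inequality give $\Delta_t\le C\|x-x'\|_t$. The roles of $x$ and $x'$ can be exchanged.

2. By the proof of Lemma \ref{rep}, it is enough to bound $\cP$ when $\nu=0$. The variable $u^n(s+h,X^s)$ is $\F_s$-measurable. By step 1, the conditional variance of $\cY_{s+h}$ is therefore at most $C\E[\|X-X^s\|^2_{s+h}|\F_s]\le Ch$. Set $I:=\E[\int_s^{s+h}|\sigma^\top\cP|^2dr|\F_s]$. Then \eqref{dY} gives $I\le Ch+C_nh(h+I)$, so $I\le Ch$ for all $h$ below a threshold depending on $n$. Summing over partitions shows that the integral of $|\cP|^2-C$ over each predictable rectangle is nonpositive. Hence $|\cP|^2\le C$ a.e.
\end{proof}

The term $f$ in \eqref{dY} is now known to be bounded by $C$. Let $0<h\le\theta$. For every controlled process with $|\nu|\le n$, we get
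\begin{equation}\label{lower}
u^n(t,x)\ge\E\Big[u^n(t+h,X)-\int_t^{t+h}\delta(\nu)\,ds\Big]-Ch.
\end{equation}
For the optimal process,
\begin{equation}\label{opt}
\Big|u^n(t+h,X)-\int_t^{t+h}\delta(\nu)\,ds-u^n(t,x)-\int_t^{t+h}\cP\cdot\sigma\,dB\Big|\le Ch\quad\text{a.s.}
\end{equation}
Since $u^n$ is bounded and $\delta(\nu)\ge\rho|\nu|$, the optimal process also satisfies
\begin{equation}\label{fuel}
\E\int_t^T|\nu|\,ds\le C.
\end{equation}
Finally, \eqref{dY} with $\nu=0$ and Lemma \ref{lip} give
\begin{equation}\label{timen}
|u^n(t+h,x^t)-u^n(t,x)|\le C_n\sqrt h.
\end{equation}

\begin{lem}\label{face}
For $t<T$ and $y\in\R^d$,
$$
u(t,x\oplus_ty)-u(t,x)\le\delta(y)\qquad\text{and}\qquad|u(t,x)-\hat g(x^t)|\le C(\theta^{1/2}+\theta^{1/p}).
$$
\end{lem}

\begin{proof}
Let $\delta(y)<\infty$, and use the control $\nu=(y/h)\one_{[t,t+h]}$. Then $\E\|X-x\oplus_ty\|_{t+h}\le C(\sqrt h+|y|h^{1/p})$. Applying \eqref{lower} with $n\ge\max\{m,|y|/h\}$ gives
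$$
u(t,x)\ge u^m(t+h,x\oplus_ty)-\delta(y)-C(\sqrt h+|y|h^{1/p}).
$$
We let $h\to0$ by means of \eqref{timen}, and then $m\to\infty$. This is the first inequality.

For any controlled process, with $y:=\int_t^T\nu\,ds$, we have
$$
\E\|X-x^t\oplus_Ty\|_T\le C\sqrt\theta+\theta^{1/p}\,\E\int_t^T|\nu|\,ds,\qquad\int_t^T\delta(\nu)\,ds\ge\delta(y).
$$
Together with \eqref{opt} for $h=\theta$ and \eqref{fuel}, this gives the upper bound on $u(t,x)-\hat g(x^t)$. For the lower bound, use \eqref{lower} with the constant controls $y/\theta$. Only vectors with $|y|\le2L/\rho$ matter in the definition of $\hat g$.
\end{proof}

The next lemma is the source of approximate convexity. Its constant does not depend on $n$, because the control again cancels in the coupling.

\begin{lem}\label{convex}
Let $p\le2$ and $0<h\le\theta$. Set $q:=\E\big[\frac1h\int_t^{t+h}\cP_s\,ds\big]$, computed for the optimal process started at $(t,x)$. Then
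$$
u^n(t,x\oplus_tz)\ge u^n(t,x)+q\cdot z-C\Big(h+\frac{|z|^2}{\sqrt h}\Big),\qquad z\in\R^d.
$$
\end{lem}

\begin{proof}
For $|z|>\sqrt h$ this follows from Lemma \ref{lip}, so let $|z|\le\sqrt h$. Put $\psi_s:=h^{-1}\sigma(s,X)^{-1}z\,\one_{[t,t+h]}(s)$. Let $M$ be the stochastic exponential of $\int_t^\cdot\psi\cdot dB$, and let $\QQ$ be the measure with density $M_{t+h}$. Then $B':=B-\int_t^\cdot\psi\,ds$ is a $\QQ$-Brownian motion. Let $X'$ solve \eqref{ctrl} with $B'$ and the same $\nu$, started at $(t,x\oplus_tz)$.

On $[t,t+h]$ we have $dX=(b+\nu+z/h)\,ds+\sigma\,dB'$. Hence
$$
X'_s-X_s=\Big(1-\frac{s-t}h\Big)z+J_s,
$$
where
$$
J_s:=\int_t^s\big(b(r,X')-b(r,X)\big)dr+\int_t^s\big(\sigma(r,X')-\sigma(r,X)\big)dB'_r .
$$
Gronwall's lemma gives $\E^\QQ\sup_{s\le t+h}|J_s|^2\le C|z|^2h$, and so
$$\E^\QQ\|X'-X\|_{t+h}\le C|z|(\sqrt h+h^{1/p})\le Ch.$$
We apply \eqref{lower} to $X'$, then Lemma \ref{lip}, and then the almost sure estimate \eqref{opt}:
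\begin{align*}
u^n(t,x\oplus_tz)&\ge\E^\QQ\Big[u^n(t+h,X)-\int_t^{t+h}\delta(\nu)\,ds\Big]-Ch\\
&\ge u^n(t,x)+\E^\QQ\int_t^{t+h}\cP\cdot\sigma\,dB-Ch\\
&=u^n(t,x)+\E\Big[\frac{M_{t+h}}h\int_t^{t+h}\cP_s\cdot z\,ds\Big]-Ch .
\end{align*}
To finish, note that $|\cP|\le C$ and $\E|M_{t+h}-1|\le(e^{L^2|z|^2/h}-1)^{1/2}\le C|z|/\sqrt h$.
\end{proof}

For the rest of this section, $p<2$. Let $U(y)$ stand for either $u^n(t,x\oplus_ty)$ or $u(t,x\oplus_ty)$. For each $y\in\R^d$ and $r>0$, there is $q_y$ with $|q_y|\le C$ such that
\begin{equation}\label{S}
U(y+z)\ge U(y)+q_y\cdot z-Cr^{4/3}\theta^{-1/6}\Big(1+\frac{|z|^2}{r^2}\Big),\qquad z\in\R^d.
\end{equation}
For $r\le\sqrt\theta$, this is Lemma \ref{convex} at the path $x\oplus_ty$ with $h=r^{4/3}\theta^{1/3}$. It passes to $u$ along a subsequence on which the vectors $q$ converge. For $r>\sqrt\theta$, it follows from the Lipschitz bound.

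Now fix $(t,x)$ and $0<h\le\theta/2$, and write
$$
U(y):=u(t,x\oplus_ty),\qquad V(y):=u(t+h,x^t\oplus_{t+h}y).
$$
As $T-t-h\ge\theta/2$, the function $V$ also satisfies \eqref{S}. Let $G$ be a standard Gaussian vector in $\R^d$, and let $Q_\tau V(y):=\E V(y+\sqrt\tau G)$. Put
$$
\lambda:=L^{-2},\qquad\Lambda:=L^2,\qquad\beta:=\min\Big\{\frac13,\frac2p-1\Big\},\qquad\varepsilon(r):=r\Big(\frac r{\sqrt\theta}\Big)^\beta .
$$
The matrix $a:=\sigma\sigma^\top$ satisfies $\lambda I\le a\le\Lambda I$.

\begin{lem}\label{sand}
For all $y\in\R^d$,
$$
Q_{\lambda h}V(y)-C\varepsilon(\sqrt h)(1+|y|)\le U(y)\le Q_{\Lambda h}V(y)+C\varepsilon(\sqrt h)(1+|y|).
$$
\end{lem}

\begin{proof}
1. We first show that for all $\tau>0$,
\begin{equation}\label{QV}
DQ_\tau V\in\Gamma,\qquad|DQ_\tau V|\le C,\qquad D^2Q_\tau V\ge-C\tau^{-1/3}\theta^{-1/6}I.
\end{equation}
By Lemmas \ref{lip} and \ref{face}, $V(y+z)-V(y)\le\min\{\delta(z),C|z|\}$. This inequality survives convolution, which gives the first two assertions. For the third, use \eqref{S} for $V$ with $r=\sqrt\tau$, abbreviate $A:=C\tau^{2/3}\theta^{-1/6}$, and set
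$$
\tilde V(y'):=\sup_y\Big\{V(y)+q_y\cdot(y'-y)-A\Big(1+\frac{|y'-y|^2}\tau\Big)\Big\}.
$$
Then $V-A\le\tilde V\le V$, and $\tilde V+A|\cdot|^2/\tau$ is convex. So $D^2Q_\tau\tilde V\ge-2(A/\tau)I$, while $|D^2Q_\tau(V-\tilde V)|\le CA/\tau$.

2. Take a controlled process started at $(t,x\oplus_ty)$ that either is optimal or has $\nu=0$. Let $\xi_s:=X_s-x(t)$. By \eqref{fuel}, $\E\sup_{s\ge t}|\xi_s|\le C(1+|y|)$. The paths $X$ and $x^t\oplus_{t+h}\xi_{t+h}$ agree on $[0,t)$ and at time $t+h$. Lemma \ref{lip} thus gives
\begin{equation}\label{freeze}
\E|u(t+h,X)-V(\xi_{t+h})|\le Ch^{1/p}(1+|y|).
\end{equation}

3. Take the optimal process and $v(s,\cdot):=Q_{\Lambda(t+h-s)}V$. By It\^o's formula and \eqref{QV}, the drift of $v(s,\xi_s)$ on $[t,t+h)$ is
$$
-\tfrac12\tr\big[(\Lambda I-a)D^2v\big]+(b+\nu)\cdot Dv\le C(t+h-s)^{-1/3}\theta^{-1/6}+C+\delta(\nu).
$$
The right side is integrable, and $v(s,\cdot)\to V$ uniformly as $s\uparrow t+h$. Hence
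$$
\E\Big[V(\xi_{t+h})-\int_t^{t+h}\delta(\nu)\,ds\Big]\le Q_{\Lambda h}V(y)+Ch^{2/3}\theta^{-1/6}+Ch .
$$
Combine this with \eqref{opt}, $u^n\le u$ and \eqref{freeze}. Each of $h$, $h^{1/p}$ and $h^{2/3}\theta^{-1/6}$ is at most $C\varepsilon(\sqrt h)$. Letting $n\to\infty$ gives the upper bound.

For the lower bound, take $\nu=0$ and $v(s,\cdot):=Q_{\lambda(t+h-s)}V$. The drift is now
$$\tfrac12\tr[(a-\lambda I)D^2v]+b\cdot Dv\ge-C(t+h-s)^{-1/3}\theta^{-1/6}-C.$$
We let $n\to\infty$ in \eqref{lower} and use \eqref{freeze} again.
\end{proof}

The two variances in Lemma \ref{sand} can be far apart. Even so, the lemma forces the Gaussian averages of $U-U(0)$ to decay faster than linearly.

\begin{lem}\label{decay}
There is $\gamma\in(0,\beta)$, depending only on $L$ and $p$, such that
$$
F(r):=\E U(rG)-U(0)\le C\theta^{-\gamma/2}r^{1+\gamma},\qquad r>0.
$$
\end{lem}

\begin{proof}
1. Let $R:=\Lambda/\sqrt\lambda$, so that $0<\sqrt{R^2+\Lambda}-\sqrt\lambda<R$. For $S$ large, depending only on $L$,
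$$
0<\mu:=\frac{\sqrt{R^2+\Lambda}-\sqrt\lambda}{\sqrt{S^2+\lambda}-\sqrt\lambda}<\kappa:=\frac RS<1.
$$
Choose $\gamma\in(0,\beta)$ with $\mu\le\kappa^{1+\gamma}$.

2. Fix $h\le\theta/2$, and let $\Psi(r):=\E V(rG)-U(0)$. The radii
$$
r_0:=\sqrt{\lambda h},\qquad r_1:=\sqrt{(R^2+\Lambda)h},\qquad r_2:=\sqrt{(S^2+\lambda)h}
$$
satisfy $r_1=(1-\mu)r_0+\mu r_2$. We use Lemma \ref{sand} at $y=0$, $y=R\sqrt hG$ and $y=S\sqrt hG$, and take expectations. With $\varepsilon:=\varepsilon(\sqrt h)$, this gives
$$
\Psi(r_0)\le C\varepsilon,\qquad F(R\sqrt h)\le\Psi(r_1)+C\varepsilon,\qquad\Psi(r_2)\le F(S\sqrt h)+C\varepsilon .
$$
Next apply \eqref{S} to $V$, with $r=\sqrt h$ and $y=r_1G$, for $z=(r_0-r_1)G$ and for $z=(r_2-r_1)G$. The linear terms cancel in the convex combination with weights $1-\mu$ and $\mu$. Therefore
$$
\Psi(r_1)\le(1-\mu)\Psi(r_0)+\mu\Psi(r_2)+C\varepsilon .
$$
Altogether $F(R\sqrt h)\le\mu F(S\sqrt h)+C\varepsilon$, an inequality in which $V$ no longer appears. That is,
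$$
F(\kappa r)\le\kappa^{1+\gamma}F(r)^++C\varepsilon(r),\qquad0<r\le r_*:=S\sqrt{\theta/2}.
$$

3. The function $m(r):=\theta^{\gamma/2}r^{-1-\gamma}F(r)^+$ satisfies $m(\kappa r)\le m(r)+C(r/\sqrt\theta)^{\beta-\gamma}$ for $r\le r_*$. As $U$ is Lipschitz, $m(r)\le C$ for $r\ge\kappa r_*$. Iterating and summing a geometric series bounds $m$ on $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{est}]
1. Part $(i)$ is contained in Lemmas \ref{lip} and \ref{face}. For $(ii)$, fix $r\le\sqrt\theta$, and let $\ell(z):=U(0)+q_0\cdot z$ with $q_0$ from \eqref{S}. The negative part of $(U-\ell)(rG)$ has mean at most $Cr^{4/3}\theta^{-1/6}$, and $(U-\ell)(rG)$ itself has mean $F(r)$. By Lemma \ref{decay},
$$
r^{-d}\int_{|z|<r}|U-\ell|\,dz\le C\,\E|(U-\ell)(rG)|\le C\theta^{-\gamma/2}r^{1+\gamma}.
$$
For $r>\sqrt\theta$, the same bound follows from Lemma \ref{lip}. Replacing $x$ by $x\oplus_ty$ moves the center of the ball to any point $y$. Campanato's theorem \cite{C} states that if a function is within $Ar^{1+\gamma}$ of an affine function in the mean on every ball of radius $r$, for all $r$, then it is $C^1$ and its gradient has $C^\gamma$ seminorm at most $C(d,\gamma)A$. This proves $(ii)$.

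2. Let $0<h\le\theta/2$. Part $(ii)$ applies to $V$ as well, so $|Q_\tau V-V|\le C\theta^{-\gamma/2}\tau^{(1+\gamma)/2}$. By Lemma \ref{sand},
\begin{equation}\label{UV}
|U(y)-V(y)|\le C\theta^{-\gamma/2}h^{(1+\gamma)/2},\qquad|y|\le\sqrt h.
\end{equation}
Every $C^{1,\gamma}$ function $\varphi$ obeys $|D\varphi(0)|\le\frac2r\sup_{|y|\le r}|\varphi(y)|+r^\gamma[D\varphi]_{C^\gamma}$. With $\varphi=U-V$ and $r=\sqrt h$, we get
\begin{equation}\label{DUV}
|DU(0)-DV(0)|\le C(h/\theta)^{\gamma/2}.
\end{equation}
Now let $\varphi(y):=u(t+h,x'\oplus_{t+h}y)-V(y)$ and $\eta:=\|x'-x^t\|_{t+h}/\sqrt\theta$, where $h=0$ is also allowed. Then $|\varphi|\le C\sqrt\theta\,\eta$, and the choice $r=\sqrt\theta\,\eta^{1/(1+\gamma)}$ gives $|\nabla u(t+h,x')-DV(0)|\le C\eta^\alpha$. This proves $(iii)$ for $h\le\theta/2$. For larger $h$, it follows from $|\nabla u|\le C$.

3. For $(iv)$, let $\xi:=x(t+h)-x(t)$. As in \eqref{freeze}, $|u(t+h,x)-V(\xi)|\le Ch^{1/p}\xi^*$. By $(ii)$,
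$$|V(\xi)-V(0)-DV(0)\cdot\xi|\le C\theta^{-\gamma/2}|\xi|^{1+\gamma}.$$
Finally, \eqref{UV} and \eqref{DUV} allow us to replace $V(0)$ and $DV(0)$ by $u(t,x)$ and $\nabla u(t,x)$.
\end{proof}

\section{Convergence}\label{sec:conv}
We return to the process $X$ of \eqref{SDE}, and let $(Y,Z,K)$ be the minimal solution. Convergence of $P^n$ in measure would not be enough for \eqref{Sko}, since the penalty $nH(P^n)$ could concentrate on small sets of times. Approximate convexity gives uniform convergence, which rules this out.

\begin{proof}[Proof of Theorem \ref{main}]
1. By Lemma \ref{lip} and \eqref{timen}, $t\mapsto u^n(t,X)$ is continuous. So almost surely $Y^n_t=u^n(t,X)$ and $Y_t=u(t,X)$ for all $t<T$. By Proposition \ref{est}, $Y$ is continuous on $[0,T)$, hence so is $K$. The same proposition gives $Y_{T-}=\hat g(X)$, as $\hat g$ is Lipschitz for $\|\cdot\|_T$. The process $\tilde P_t:=\nabla u(t,X)$ is bounded, adapted and continuous on $[0,T)$, and
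$$\E[|\tilde P_{t+h}-\tilde P_t|^2|\F_t]\le C(h/\theta)^{\alpha}.$$

By this estimate and Proposition \ref{est}$(iv)$, the increments of the continuous semimartingale $Y-\int_0^\cdot\tilde P\cdot dX$ over $[t,t+h]$ are $o(\sqrt h)$ in $L^2$, locally uniformly in $t<T$. Its quadratic variation $\int_0^\cdot|Z-\sigma^\top\tilde P|^2ds$ therefore vanishes. So we may take $P=\tilde P$.

For $h\le\theta/2$, Proposition \ref{est}$(iv)$ also gives
$$
\E[K_{t+h}-K_t|\F_t]\le Y_t-\E[Y_{t+h}|\F_t]+Ch\le C\sqrt h\,(h/\theta)^{\gamma/2}.
$$
Summing over the intervals $[T-2^{-j}\theta,T-2^{-j-1}\theta]$ gives $\E[K_{T-}-K_t|\F_t]\le C\sqrt\theta$, which covers $h>\theta/2$. This proves $(i)$.

2. We claim that for each $T'<T$,
\begin{equation}\label{unif}
\operatorname*{ess\,sup}_{0\le t\le T'}|P^n_t-P_t|\to0\quad\text{a.s.}
\end{equation}
In this step, constants may depend on $T'$. Fix $n$ and a unit vector $e$, and let
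$$\pi_t(r):=\frac{u^n(t,X\oplus_tre)-Y^n_t}r,\qquad0<r\le1.$$
Using \eqref{S} with $y=re/2$ and $z=\pm re/2$ gives $\pi_t(r/2)\le\pi_t(r)+Cr^{1/3}$. With $r_j:=2^{-j}r$, it follows that
$$\pi_t(r_j)\le\pi_t(r)+Cr^{1/3},\qquad j\ge0.$$

Let $\bar q_h(t):=\E[\frac1h\int_t^{t+h}P^n_sds|\F_t]$. On $[t,t+h]$, the density that defines the optimal process is within $C_n\sqrt h$ of $1$ in $L^1$. By the flow property, the vector $q$ of Lemma \ref{convex} at $(t,X)$ is within $C_n\sqrt h$ of $\bar q_h(t)$. Taking $h_j:=r_j^{4/3}$ in that lemma, we obtain for large $j$
$$\pi_t(r_j)\ge\bar q_{h_j}(t)\cdot e-C_nr_j^{1/3}.$$
As $j\to\infty$, $\bar q_{h_j}\to P^n$ in $L^2(dt\otimes d\PP)$ on $[0,T']$. Hence, almost everywhere,
$$
P^n_t\cdot e\le\pi_t(r)+Cr^{1/3}\le P_t\cdot e+Cr^\gamma+\frac{Y_t-Y^n_t}r,
$$
with $C$ independent of $n$. The second inequality uses $u^n\le u$ and Proposition \ref{est}$(ii)$. We let $e$ and $r$ range over countable dense sets. By Dini's theorem, $Y^n\to Y$ uniformly on $[0,T']$ a.s. Sending $n\to\infty$ and then $r\to0$ gives \eqref{unif}.

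3. Let $K^n_t:=n\int_0^tH(P^n_s)\,ds$. By \eqref{BSDE}, \eqref{pen}, \eqref{unif} and bounded convergence, $K^n_t\to K_t$ in $L^2$ for each $t<T$. Along a subsequence, the convergence holds a.s.\ at all rational times $t<T$.

Suppose that a path of $P$ stays in $\intr\Gamma$ on an interval $[s,t]\subset[0,T)$ with rational endpoints. By \eqref{unif}, $H(P^n)=0$ a.e.\ on $[s,t]$ for large $n$. Thus $K_t=K_s$. The set $\{t<T:P_t\in\intr\Gamma\}$ is a countable union of such intervals and $K$ is continuous, so \eqref{Sko} holds.

4. Conversely, let $(\bar Y,\bar Z,\bar K)$ be a regular solution that satisfies \eqref{Sko} and $\bar Y_{T-}=\hat g(X)$. Both $Y$ and $\bar Y$ have the same limit at $T$, so minimality and \eqref{reg} give
$$
0\le\bar Y_t-Y_t\le C'(T-t)+\E[\bar K_{T-}-\bar K_t|\F_t]\le C''\sqrt{T-t}.
$$
Here $C'$ and $C''$ depend on the bounds for $(\bar Y,\bar Z,\bar K)$. Proposition \ref{comp} yields $\bar Y=Y$, and then $\bar Z=Z$ and $\bar K=K$. This proves $(ii)$.

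5. Suppose that $\sigma=\sigma(s)$. We repeat steps 2 and 3 of the proof of Lemma \ref{sand} at $y=0$, using
$$v(s,y'):=\E V\Big(y'+\int_s^{t+h}\sigma(r)\,dW_r\Big)$$
for both the optimal and the uncontrolled process. Again $Dv$ is bounded and lies in $\Gamma$. The drift of $v(s,\xi_s)$ is now just $(b+\nu)\cdot Dv$. No Hessian bound is needed, and any $h<\theta$ is allowed. We obtain
$$
u(t,x)\le v(t,0)+Ch^{1/p}\le\E u(t+h,X)+Ch^{1/p},
$$
where $X$ is the uncontrolled process started at $(t,x)$. Hence $\E[K_{t+h}-K_t|\F_t]\le Ch^{1/p}$.

If $p=1$, then $Ct-K_t$ is a continuous submartingale of finite variation on $[0,T)$, so it is nondecreasing. Thus $dK=k\,dt$ on $[0,T)$, with $0\le k\le C_0$ for a constant $C_0$. If also $g=\hat g$, then $K$ does not jump at $T$.

For the rate, we may assume that $\eta:=2C_0/(\rho n)\le1$. If $q\in\partial\Gamma$ and $e$ is an outer unit normal at $q$, then $H((1+\eta)q)\ge(1+\eta)e\cdot q-\delta(e)=\eta\delta(e)\ge\eta\rho$. So \eqref{Sko} gives
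$$(1+\eta)k\le nH((1+\eta)P)\quad\text{a.e.}$$
Since $Y$ and $Z$ are bounded, it follows that $(1+\eta)Y_t-C_1\eta e^{(L+1)(T-t)}$ is a subsolution of \eqref{pen}, for a constant $C_1$ independent of $n$. The comparison theorem for Lipschitz BSDEs gives $Y\le Y^n+C/n$, which proves $(iii)$.
\end{proof}

We close with the two examples announced in the introduction. In both of them, $d=1$, $X=W$ and $\Gamma=[-1,1]$, so that $P=Z$.

\begin{ex}[Increments of order $\sqrt h$]\label{ex1}
Let $T=1$ and $f=g=0$. The minimal solution is zero. Put $\tau(t):=-\log(1-t)$. The formula $B_{\tau(t)}:=\int_0^t(1-s)^{-1/2}dW_s$ defines a Brownian motion $B$. Let $B^*$ be its running maximum, and set
$$
Z_t:=\exp\big(B_{\tau(t)}-B^*_{\tau(t)}\big),\qquad Y_t:=\sqrt{1-t}\,Z_t,\qquad K_t:=\int_0^t\sqrt{1-s}\;dB^*_{\tau(s)} .
$$
Then $0<Z\le1$, and $K$ increases only when $Z=1$. Since $Y=\exp(B_\tau-\tau/2-B_\tau^*)$, It\^o's formula gives $dY=Z\,dW-dK$. Also $Y_{1-}=0=\hat g$ and $K_1=1+\int_0^1Z\,dW\in L^2$. So this is a solution with $Y,Z$ bounded, it is continuous on $[0,1)$, and it satisfies \eqref{Sko}.

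For $r:=h/(1-t)\le1/2$ we have $\tau(t+h)-\tau(t)\le2r$, and hence
$$
\E[|Z_{t+h}-Z_t|\,|\F_t]\le C\sqrt r,\qquad\E[K_{t+h}-K_t|\F_t]\le C\sqrt h .
$$
For $r>1/2$, the same bounds follow from $0<Z\le1$ and $\E[K_1-K_t|\F_t]=Y_t\le\sqrt{1-t}$. Yet $Y_0=1$, so the solution is not minimal.
\end{ex}

\begin{ex}[The range $p\ge2$]\label{ex2}
Let $T=2$ and $p\in[1,\infty)$. Choose $\varphi\in C_c^\infty(\R)$ with $|\varphi'|\le1$ and $\varphi'=1$ on $[-1,3]$. Define
$$
A(x):=1\wedge\|(x-1)^+\|_{L^p(0,1)},\qquad g(x):=\varphi(x(2))+A(x),\qquad f(t,x):=-\tfrac12\varphi''(x(t)).
$$
These data satisfy \eqref{data}. On $[1,2]$, the process $\varphi(W_t)+A(W)$ solves every penalized equation. Hence $Y_1=\varphi(W_1)+A(W)$.

Let $t=1-h$ and $\epsilon_h:=\PP(\max_{s\le h}|W_s|>1/2)$. We work on the event $\{\max_{s\le t}|W_s|\le1/2\}$, which has positive probability. There $\E[A(W)|\F_t]\le\epsilon_h$. A path that stays above $2$ on $[t,1]$ has $A\ge h^{1/p}$. So Lemma \ref{face}, with $y=3-W_t$, and the inequality $u\ge u^0$ give
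$$
Y_t\ge u^0(t,W\oplus_ty)-y\ge\varphi(3)-y+h^{1/p}(1-\epsilon_h)=\varphi(W_t)+h^{1/p}(1-\epsilon_h).
$$
Consequently, for small $h$,
$$
\E[K_1-K_{t}|\F_t]=Y_t-\varphi(W_t)-\E[A(W)|\F_t]\ge\tfrac12h^{1/p}.
$$
The exponent $1/p$ in Theorem \ref{main}$(iii)$ is therefore optimal. When $p\ge2$, the minimal solution violates \eqref{reg} for every admissible $\omega$, so parts $(i)$ and $(ii)$ of the theorem both fail.
\end{ex}

\end{document}
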